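\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\p}{\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Limits of Nonabelian Vortex Moduli Spaces]{The Gromov--Hausdorff Limit of Nonabelian Vortex Moduli Spaces and the $L^2$ Completion of Spaces of Holomorphic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
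On a closed Riemann surface, we consider $U(n)$ vortices with $k\ge n$ Higgs fields and coupling constant $s$. We determine the limit as $s\to\infty$ of the moduli space with its $L^2$ metric, including the region where vortices bubble. In every genus, rank and degree, each irreducible component converges in the Gromov--Hausdorff sense to a normal projective variety, finite over Drinfeld's space of quasimaps. If the component contains holomorphic maps to the Grassmannian, the limit is the metric completion of the space of these maps, and the volume forms and all Laplace eigenvalues converge as well. As a consequence we identify the $L^2$ completion of each component of the space of holomorphic maps to any projective manifold, and show that its spectrum is discrete.
\end{abstract}

\maketitle

\section{Introduction}

Gauged linear sigma models are expected to turn into nonlinear sigma models when the gauge coupling becomes large. The solitons of the former are vortices, and those of the latter are holomorphic maps. Both moduli spaces carry an $L^2$ metric. Its geodesics model slow motion \cite{M}, and its Laplacian is the simplest model of the quantum dynamics. The two spaces are quite different, however. The space of vortices is compact, while the space of maps is in general incomplete \cite{SS}, because a map can bubble after a finite distance. This paper compares them globally.

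Let $\Sigma$ be a closed connected Riemann surface with K\"ahler form $\omega$. Fix integers $1\le n\le k$ and $N\ge1$. By a \emph{pair} we mean a holomorphic bundle $E\to\Sigma$ of rank $n$ and degree $N$, together with a generically surjective holomorphic homomorphism $\phi:\mathcal O^k\to E$. The vortex equation for a Hermitian metric $h$ on $E$ is
\begin{equation}\label{vortex}
i\Lambda F_h=s\,(1-\phi\phi^*).
\end{equation}
For large $s$ each pair has exactly one solution, and the moduli space of vortices is the Quot scheme $Q$ of pairs \cite{BDW}. We write $g_s$ for its $L^2$ metric.

The pairs for which $\phi$ is everywhere surjective form an open subset $\Hol\subset Q$. It is the space of holomorphic maps of degree $N$ from $\Sigma$ to the Grassmannian $\Gr$ of $n$-dimensional quotients of $\CC^k$, and it has its own $L^2$ metric $g_\infty$.

A general pair determines a map $f:\Sigma\to\Gr$ of possibly lower degree and an effective divisor $D$, the common zeros of the maximal minors $\sigma=\wedge^n\phi$. The data $(f,D)$ are equivalent to the rank one pair $(\det E,\sigma)$. We thus have a morphism
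\[
\pi:Q\to\mathcal P,\qquad (E,\phi)\mapsto(\det E,\sigma),
\]
to the Quot scheme $\mathcal P$ of rank one pairs with $\binom kn$ sections. Its image is Drinfeld's space of quasimaps.

\begin{definition}
Let $Z\subset Q$ be an irreducible closed subvariety of dimension $m\ge1$, for instance an irreducible component. We denote by $Z_s$ the metric completion of $(Z_\reg,g_s)$. We denote by $Y$ the normal projective variety in the Stein factorization $\tilde Z\to Y\to\mathcal P$, where $\tilde Z$ is the normalization of $Z$.
\end{definition}

When $Q$ is smooth and connected, as it is in genus zero \cite{St}, one takes $Z=Q$, and $Z_s$ is simply the closed manifold $(Q,g_s)$.

\begin{theorem}[Main Theorem]\label{main}
There is a geodesic metric $d_\infty$ on $Y$, inducing the analytic topology, such that $Z_s\to(Y,d_\infty)$ in the Gromov--Hausdorff sense as $s\to\infty$. If $M=Z_\reg\cap\Hol$ is nonempty, then moreover:
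\begin{enumerate}
\item $Y$ is the normalization of $\pi(Z)$, and $(Y,d_\infty)$ is the metric completion of $(M,g_\infty)$;
\item $g_s\to g_\infty$ locally uniformly on $M$, and the volume forms converge in $L^1(M)$;
\item the Friedrichs Laplacian of $(M,g_\infty)$ has discrete spectrum, and for every $l$ its $l$-th eigenvalue is the limit of the $l$-th eigenvalue of $g_s$.
\end{enumerate}
\end{theorem}

The metric $d_\infty$ is described explicitly in Theorem \ref{GH}. Part (1) has a consequence that does not mention vortices.

\begin{corollary}\label{targets}
Let $V\subset\CP^{k-1}$ be a projective manifold with any Hermitian metric. Let $H$ be a positive-dimensional irreducible component of the space of holomorphic maps $\Sigma\to V$ of degree $N$. Then the $L^2$ completion of $H_\reg$ is homeomorphic to the normalization of the closure of $H$ in the space of rank one pairs. The Friedrichs Laplacian of $H_\reg$ has discrete spectrum.
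\end{corollary}

For example, the completion of the space of rational maps $\CP^1\to\CP^{k-1}$ of degree $N$ is homeomorphic to $\CP^{k(N+1)-1}$.

We now compare these statements with earlier work. For $n=1$, Baptista \cite{B} conjectured that $g_s\to g_\infty$ pointwise on $\Hol$, and Liu \cite{L} proved this, with local smooth convergence. Gaio and Salamon \cite{GS} compared vortices with holomorphic curves for general symplectic quotients, and La Nave and Liu \cite{LL} studied bubbling sequences of abelian vortices. Convergence on compact subsets of $\Hol$ does not determine the limit of the distances or of the eigenvalues. The region near $Q\setminus\Hol$ could grow long necks, provide shortcuts, or trap eigenfunctions.

Corollary \ref{targets} is the analogue for holomorphic maps of the identification of the $L^2$ completion of instanton moduli spaces with the Uhlenbeck compactification, studied by Donaldson \cite{D2} and Feehan \cite{F}. For degree one maps between round two-spheres, where the metric has cohomogeneity one, the completion was described by Speight \cite{Sp} and the quantum spectrum was studied by Krusch and Speight \cite{KS}. To our knowledge, the completion, the Gromov--Hausdorff limit and the limit of the spectrum have not been determined in general, even for $n=1$.

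The proof starts from the observation that $\log\det(\phi\phi^*)$ satisfies a scalar differential inequality of Kazdan--Warner type. In Section 3 this gives H\"older bounds for the K\"ahler potentials that are uniform in $s$ and hold across the bubbling locus. In Section 4 the potentials bound distances from above, and a continuity equation for the energy density bounds them from below with the same constant. Section 5 treats volumes and spectra.

\section{Background and Statements of the Results}

To a semipositive form $\eta=i\sum\eta_{a\bar b}\,dw^a\wedge d\bar w^b$ we attach the metric $\sum\eta_{a\bar b}\,dw^ad\bar w^b$, and we use its top power as volume form. On $\Sigma$ we write $\omega=i\rho\,dz\wedge d\bar z$ and $\Delta=\rho^{-1}\p_z\p_{\bar z}$. Homomorphisms carry the Hilbert--Schmidt norm. The curvature of a Chern connection $\nabla$ has components $F_{a\bar b}=[\nabla_a,\nabla_{\bar b}]$. Thus \eqref{vortex} reads $F_{z\bar z}=s\rho(1-\phi\phi^*)$, and its trace gives
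\begin{equation}\label{flux}
\int_\Sigma(n-|\phi|^2)\,\omega=2\pi N/s .
\end{equation}

We give $Q$ its reduced structure. It is projective, and there is a universal pair on $\Sigma\times Q$. We use the following form of the Hitchin--Kobayashi correspondence.

\begin{theorem}[\cite{BDW}; see also \cite{Br}]
There is $s_0$ such that, for $s\ge s_0$, every pair in $Q$ has a unique Hermitian metric $h_s$ solving \eqref{vortex}, and $Q$ is the moduli space of solutions.
\end{theorem}

We may assume $s_0\ge2$ and $s_0\int_\Sigma\omega\ge4\pi N$.

Put $M=Z_\reg\cap\Hol$ if this is nonempty, and $M=Z_\reg$ otherwise. Choose a projective resolution $X\to Z$ that is an isomorphism over $M$ and for which $B=X\setminus M$ is a divisor, possibly empty. Fix a K\"ahler form $\omega_X$. We also write $\pi$ for the map $X\to\mathcal P$. It factors as
\[
X\xrightarrow{\ q\ }Y\xrightarrow{\ \iota\ }\mathcal P,
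\]
where $q$ is surjective with connected fibres and $\iota$ is finite.

Pull the universal pair back to a pair $(\mathcal E,\phi)$ on $\Sigma\times X$, and fix a smooth Hermitian metric $h_0$ on $\mathcal E$, with curvature $F_0$. The solutions form a smooth metric $h_s=h_0e^\xi$ on $\mathcal E$, by the implicit function theorem. Indeed, the linearization of \eqref{vortex} is elliptic and self-adjoint, and an element $\chi$ of its kernel satisfies $\chi\phi=0$, hence $\chi=0$.

Unless otherwise indicated, $\nabla$, $F$, norms and adjoints refer to $h_s$ on $\Sigma\times X$. Constants $C,c>0$ are independent of $s\ge s_0$ and of $x\in X$.

\subsection{The metric and its potential}
Every real tangent vector of $X$ has the form $v=\p/\p(\operatorname{Re}t)$ for a holomorphic disc with coordinate $t$. Set
\begin{equation}\label{gs}
g_s(v)=\int_\Sigma e(v)\,\omega,\qquad e(v)=|\nabla_t\phi|^2+\frac{|F_{t\bar z}|^2}{s\rho}.
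\end{equation}
The proof of part (1) below shows that the variation $(F_{t\bar z},\nabla_t\phi)$ is orthogonal to the complex gauge orbit. So \eqref{gs} is the pullback to $X$ of the usual $L^2$ metric. Let $\omega_s\ge0$ be its $(1,1)$-form and $d_s$ its pseudodistance on $X$.

Paths can be moved off a proper analytic subset with an arbitrarily small change of length. Hence $Z_s$ is the metric space obtained from $(X,d_s)$ by identifying points at distance zero.

The next lemma is standard. Fibre integral formulas for $\omega_s$ appear in \cite{B,BS}, and the last term of \eqref{Ks} is Donaldson's functional \cite{D1}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $\nabla'$ and $F'$ belong to another smooth metric on $\mathcal E$, defined over a neighbourhood of the base point of $v$, then
\[
g_s(v)\le\int_\Sigma\Big(|\nabla'_t\phi|_{h_s}^2+\frac{|F'_{t\bar z}|_{h_s}^2}{s\rho}\Big)\omega .
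\]
\item The closed form $\Omega_s=\tr iF+\ddb|\phi|^2$ on $\Sigma\times X$ satisfies
\[
\Omega_{z\bar z}\ge0,\qquad|\Omega_{t\bar z}|^2\le\Omega_{z\bar z}\,e(v).
\]
\item Put $\theta=\int_\Sigma\tr iF_0\wedge\omega$ and $\theta'=\frac12\int_\Sigma\tr(iF_0\wedge iF_0)$. Let $F_\lambda$ be the curvature of $h_0e^{\lambda\xi}$. Then $\omega_s=\theta-s^{-1}\theta'+\ddb K_s$, where
\begin{equation}\label{Ks}
K_s=-\int_\Sigma\tr\xi\;\omega+\frac1s\int_0^1\!\!\int_\Sigma\tr(\xi\,iF_\lambda)\,d\lambda .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\nabla'_t=\nabla_t+\chi$. Then $\nabla_t'\phi=\nabla_t\phi+\chi\phi$ and $F'_{t\bar z}=F_{t\bar z}-\nabla_{\bar z}\chi$. After an integration by parts, the cross term in (1) is the pairing of $\chi$ with
\[
(\nabla_t\phi)\phi^*+\frac{\nabla_zF_{t\bar z}}{s\rho}
=\nabla_t\Big(\phi\phi^*+\frac{F_{z\bar z}}{s\rho}\Big)=0 .
\]
Here we used the Bianchi identity and \eqref{vortex}. This proves (1).

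Since $\phi$ is holomorphic, $\p_a\p_{\bar b}|\phi|^2=\langle\nabla_a\phi,\nabla_b\phi\rangle-\tr(F_{a\bar b}\phi\phi^*)$. By \eqref{vortex},
\begin{equation}\label{Omega}
\Omega_{a\bar b}=\langle\nabla_a\phi,\nabla_b\phi\rangle+\frac{\tr(F_{a\bar b}F_{z\bar z})}{s\rho}.
\end{equation}
Taking $b=z$ and using Cauchy--Schwarz gives (2).

Next take $a=b=t$ in \eqref{Omega} and integrate. By \eqref{flux}, $\int_\Sigma|\phi|^2\omega$ is constant on $X$. Therefore
\[
g_s(v)=\int_\Sigma\Big(\tr F_{t\bar t}-\frac{\tr(F_{t\bar t}F_{z\bar z}-F_{t\bar z}F_{z\bar t})}{s\rho}\Big)\omega,
\]
that is,
\[
\omega_s=\int_\Sigma\Big(\tr iF\wedge\omega-\frac1{2s}\tr(iF\wedge iF)\Big).
\]
The $\lambda$-derivatives of $\tr iF_\lambda$ and $\frac12\tr(iF_\lambda\wedge iF_\lambda)$ are $-\ddb\tr\xi$ and $-\ddb\tr(\xi\,iF_\lambda)$. Integrating in $\lambda$ gives (3).
\end{proof}

\subsection{The limiting objects}
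Where $\phi$ is surjective, $P=\phi^*(\phi\phi^*)^{-1}\phi$ is the orthogonal projection of $\CC^k$ onto $(\ker\phi)^\perp$. It does not depend on the metric on $\mathcal E$. Differentiation gives
\begin{equation}\label{dP}
\p_tP=\phi^*(\phi\phi^*)^{-1}(\nabla_t\phi)(1-P).
\end{equation}
We regard $\Gr$ as a submanifold of the Hermitian matrices by writing $f=P/\sqrt2$, so that $|df(v)|=|\p_tP|$. For the quotient metric $h_\infty$, defined by $\phi\phi^*=1$, this equals $|\nabla_t\phi|$. The induced K\"ahler form $\gamma$ of $\Gr$ is the curvature form of the Pl\"ucker line bundle, and
\[
g_\infty(v)=\int_\Sigma|df(v)|^2\omega .
\]

For $x\in X$ with data $(f_x,D_x)$, put
\[
\mu_x=f_x^*\gamma+2\pi[D_x],\qquad u_0=\log|\sigma|^2_{h_0},\qquad K_\infty(x)=\int_\Sigma u_0(\cdot,x)\,\omega .
\]
On $\Sigma\times\{x\}$ the Poincar\'e--Lelong formula gives $\mu_x=\tr iF_0+\ddb u_0$. This is a positive measure of mass $2\pi N$.

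We say that a locally closed complex submanifold $S\subset X$ has \emph{constant type} if, locally on $S$,
\[
D_x=\sum_jN_j\,p_j(x)
\]
with constant multiplicities $N_j$ and distinct points $p_j(x)$ depending holomorphically on $x$. Dividing $\sigma$ by the equation of this divisor shows that $f$ is holomorphic on $\Sigma\times S$. Define
\begin{equation}\label{gS}
g_S(v)=\int_\Sigma|df(v)|^2\omega+2\pi\sum_jN_j\,|dp_j(v)|^2,\qquad v\in TS .
\end{equation}
Apply Poincar\'e--Lelong on $\Sigma\times S$, multiply by $\omega$, and integrate over $\Sigma$. This shows that $K_\infty|_S$ is smooth, and that
\begin{equation}\label{restriction}
\theta|_S+\ddb(K_\infty|_S)\ \text{ is the $(1,1)$-form of }g_S .
\end{equation}

Now fix a filtration $\emptyset=Y_{-1}\subset Y_0\subset\dots\subset Y_m=Y$ by closed algebraic subsets such that each \emph{stratum} $S=Y_j\setminus Y_{j-1}$ has the following properties:
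\begin{itemize}
\item $S$ is smooth, possibly empty, and $\iota|_S$ is an immersion;
\item near each point of $S$, the map $q$ has a holomorphic section over $S$ whose image has constant type.
\end{itemize}
Such a filtration exists by induction on dimension. Indeed, an irreducible subvariety of $Y$ is the generically finite image of a subvariety of $X$, and by generic flatness and generic smoothness both properties hold on a dense Zariski open subset.

Formula \eqref{gS} defines $g_S$ on each stratum. It is positive definite there: if $df(v)=0$ and all $dp_j(v)=0$, then $d\iota(v)=0$.

\begin{definition}
Let $d$ be a continuous pseudometric on $Y$.
\begin{itemize}
\item[(U)] We say that $d$ satisfies (U) if $d(y,y')$ is at most the $g_S$-length of any smooth path from $y$ to $y'$ inside a stratum $S$.
\item[(L)] We say that $d$ satisfies (L) if, at every nonisolated point $y_0$ of every stratum $S$,
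\[
\liminf_{S\ni y\to y_0}\frac{d(y,y_0)}{\dist_{g_S}(y,y_0)}\ge1 .
\]
\end{itemize}
\end{definition}

The metric part of the Main Theorem takes the following precise form.

\begin{theorem}\label{GH}
There is a largest continuous pseudometric $d_\infty$ on $Y$ satisfying \textup{(U)}. It is a geodesic metric, it satisfies \textup{(L)}, and
\[
\lim_{s\to\infty}\ \sup_{x,x'\in X}\big|d_s(x,x')-d_\infty(q(x),q(x'))\big|=0 .
\]
If $Z$ meets $\Hol$, then $q$ maps $(M,g_\infty)$, with its length distance, isometrically onto a dense subset of $(Y,d_\infty)$.
\end{theorem}

Thus a bubble of degree $N_j$ behaves in the limit as a point particle of mass $2\pi N_j$, with no internal degrees of freedom.

\section{Main Estimates}

Put
\[
u=\log|\sigma|^2_{h_s}=\log\det(\phi\phi^*)=u_0+\tr\xi .
\]
For $n=1$, the vortex equation is equivalent to a Kazdan--Warner equation for $u$ \cite{KW,Br}. In higher rank one inequality survives, and it is the one we need.

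\begin{lemma}\label{scalar}
On every fibre $\Sigma\times\{x\}$ we have $0\le\phi\phi^*\le1$ and
\begin{equation}\label{KW}
\ddb u=\mu_x-s(n-|\phi|^2)\,\omega\le\mu_x-s(1-e^u)\,\omega .
\end{equation}
There is $\epsilon_0>0$, independent of $s$ and $x$, such that
\begin{gather}
\int_\Sigma\big(e^{\epsilon_0|u|}+e^{\epsilon_0|u_0|}\big)\omega\le C,\qquad
\int_\Sigma|u|\,\omega\le Cs^{-1/2},\label{integral}\\
C^{-1}e^{u}\le e^\xi\le Ce^{-u_0},\qquad \sup_\Sigma|\xi|\le C\log s.\label{xi}
\end{gather}
Away from the zeros of $\sigma$,
\begin{equation}\label{compare}
e^uh_\infty\le h_s\le h_\infty,\qquad |df(v)|^2\le e^{-u}\,e(v).
\end{equation}
\end{lemma}

\begin{proof}
For a unit vector $w\in\CC^k$, equation \eqref{vortex} gives
\[
\Delta|\phi w|^2\ge s\big(|\phi^*\phi w|^2-|\phi w|^2\big)\ge s\,|\phi w|^2\big(|\phi w|^2-1\big).
\]
By the maximum principle $|\phi w|\le1$. So the eigenvalues $\lambda_j$ of $\phi\phi^*$ are at most $1$. Their product is $e^u$, and hence they lie in $[e^u,1]$. The equality in \eqref{KW} is Poincar\'e--Lelong. The inequality is $\sum(1-\lambda_j)\ge1-\prod\lambda_j$.

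The $\lambda_j$ are also the eigenvalues of $h_s$ with respect to $h_\infty$. Together with \eqref{dP}, this gives \eqref{compare}. The eigenvalues of $h_0$ with respect to $h_\infty$ are bounded above and have product $e^{u_0}$. This gives the first part of \eqref{xi}.

The measures $\ddb u$ and $\ddb u_0$ have uniformly bounded total variation. Let $\bar u$ and $\bar u_0$ be the mean values. Green's formula and Jensen's inequality bound
\[
\int_\Sigma e^{\epsilon_0|u-\bar u|}\omega\quad\text{and}\quad\int_\Sigma e^{\epsilon_0|u_0-\bar u_0|}\omega
\]
for some $\epsilon_0\in(0,1)$. Both means are bounded above. To bound them below, it suffices to bound $\int e^{\epsilon_0u_0}\omega$ and $\int e^{\epsilon_0u}\omega$ below. The first is a positive continuous function on the compact space $X$. For the second, \eqref{flux} gives
\[
\int_\Sigma(1-e^u)\,\omega\le\frac{2\pi N}s\le\frac12\int_\Sigma\omega,
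\]
and $e^{\epsilon_0u}\ge e^u$. This proves the first part of \eqref{integral}. Since $|u|\le(1+|u|)(1-e^u)$ and $\|1-e^u\|_{L^2}^2\le2\pi N/s$, the second part follows from Cauchy--Schwarz.

Finally, the standard comparison of two Hermitian metrics \cite[Lemma 3.1]{Si} gives
\[
\Delta\log\tr e^{\pm\xi}\ge-C\big(|\Lambda F|_{h_s}+|\Lambda F_0|_{h_0}\big)\ge-Cs .
\]
So the value of $\log\tr e^{\pm\xi}$ at a point is at most $C$ plus its average over the disc of radius $cs^{-1/2}$ about that point. By the first parts of \eqref{xi} and \eqref{integral} and by Jensen's inequality, this average is at most $C\log s$.
\end{proof}

\begin{proposition}\label{potential}
There are $A,\beta>0$ such that, on all of $X$,
\[
|K_s-K_\infty|\le Cs^{-1/2},\qquad\omega_s\le Cs^A\omega_X,\qquad\|K_s\|_{C^{0,2\beta}(X)}\le C .
\]
\end{proposition}

\begin{proof}
The first term of \eqref{Ks} equals $K_\infty-\int u\,\omega=K_\infty+O(s^{-1/2})$.

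The function $\lambda\mapsto\int_\Sigma\tr(\xi\,iF_\lambda)$ is nondecreasing, because its derivative is the squared $L^2$ norm of $\bar\p\xi$ in the metric $h_0e^{\lambda\xi}$. So it lies between its values at $0$ and $1$. By Lemma \ref{scalar}, $\|\xi\|_{L^2}\le C$. Also $0\le i\Lambda F\le s$ and $\int_\Sigma\tr iF=2\pi N$, whence $\|\Lambda F\|_{L^2}\le Cs^{1/2}$. Since $\xi$ is self-adjoint for both $h_0$ and $h_s$, both end values are $O(s^{1/2})$. This proves the first estimate.

The second estimate follows from $|\xi|\le C\log s$ and Lemma \ref{basic}(1), applied with the connection of $h_0$.

Now $K_s$ is bounded and its Laplacian on $X$ is $O(s^A)$, so $|dK_s|\le Cs^A$. Let $x,x'$ be at distance $r\le1$, and put $s'=s_0r^{-1/(A+1)}$. If $s\le s'$, then
\[
|K_s(x)-K_s(x')|\le Cs'^Ar\le Cr^{1/(A+1)} .
\]
If $s>s'$, we apply this to $K_{s'}$ and use $|K_s-K_{s'}|\le Cs'^{-1/2}$. The third estimate follows, with $2\beta=1/(2A+2)$.
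\end{proof}

In particular, $\omega_s$ converges weakly on $X$ to the positive current
\[
T=\theta+\ddb K_\infty,
\]
whose potential is continuous.

Next we compare the metrics away from the bubbling locus. For $n=1$ the convergence in the following lemma is due to Liu \cite{L}, who also obtains it from the maximum principle. Let $b$ be the squared norm of a defining section of $B$ in a smooth metric, scaled so that $b\le\frac12$.

\begin{lemma}\label{interior}
Suppose that $Z$ meets $\Hol$. On each compact subset of $M$, we have $g_s=(1+O(s^{-1}))g_\infty$ as $s\to\infty$, and $g_s\ge c\,g_\infty$ for all $s\ge s_0$, with constants depending on the subset. Moreover, for some $L$,
\[
\omega_s\le Cb^{-L}\omega_X\quad\text{on }M .
\]
\end{lemma}

\begin{proof}
For $x\in M$ let $\delta(x)=\min_\Sigma|\sigma|^2_{h_0}>0$. Then $\mu_x\le C_1\delta^{-1}\omega$. Evaluating \eqref{KW} at a minimum of $u$ gives
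\begin{equation}\label{minimum}
1-e^u\le\frac{C_1}{s\,\delta(x)}.
\end{equation}
By \eqref{compare}, $g_s\ge e^{\min u}g_\infty$. The two lower bounds follow from \eqref{minimum} for large $s$, and from $u=u_0+\tr\xi$ and \eqref{xi} for bounded $s$. The upper bound $g_s\le(1+O(s^{-1}))g_\infty$ follows from \eqref{compare} and Lemma \ref{basic}(1), applied with the connection of $h_\infty$.

If $s\ge2C_1/\delta$, then \eqref{minimum} and \eqref{xi} give $c\le e^\xi\le C/\delta$. Hence $\omega_s\le C\delta^{-1}\omega_X$, by Lemma \ref{basic}(1). If $s<2C_1/\delta$, then Proposition \ref{potential} gives $\omega_s\le C\delta^{-A}\omega_X$. Finally, the zeros of $\sigma$ lie in $\Sigma\times B$. By the Nullstellensatz and compactness, $\delta$ is bounded below by a constant times a power of $b$.
\end{proof}

When $Z$ meets $\Hol$, we write $d_M$ for the length distance of $(M,g_\infty)$. We pass from potentials to distances by an argument of Y.~Li \cite{Li}.

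\begin{lemma}\label{holder}
We have $d_s(x,x')\le C\dist_{\omega_X}(x,x')^\beta$. If $Z$ meets $\Hol$, then $d_M$ satisfies the same bound, and so extends to a continuous pseudometric on $X$.
\end{lemma}

\begin{proof}
Test $\omega_s\wedge\omega_X^{m-1}$ against a cutoff function at scale $r$. Subtract from $K_s$ its value at the centre and integrate by parts twice. Proposition \ref{potential} then gives, for every small ball $U_r$ of radius $r$,
\[
\int_{U_r}\omega_s\wedge\omega_X^{m-1}\le Cr^{2m-2+2\beta}.
\]
The Lipschitz function $w=d_s(x,\cdot)$ satisfies $|dw|^2_{\omega_X}\le C\tr_{\omega_X}\omega_s$ almost everywhere. Hence $\int_{U_r}|dw|\le Cr^{2m-1+\beta}$, and Morrey's lemma \cite[Theorem 7.19]{GT} gives the H\"older bound.

By Lemma \ref{interior} and Fatou's lemma, the same integral bound holds for $g_\infty$ on $U_r\cap M$. The functions $\min(d_M(x,\cdot),R)$ belong to $W^{1,2}(X)$, because $B$ has real codimension two. Morrey's lemma applies to them uniformly in $R$.
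\end{proof}

\section{The Gromov--Hausdorff Limit}

By Lemma \ref{holder} and the Arzel\`a--Ascoli theorem, every sequence $s\to\infty$ has a subsequence along which $d_s$ converges uniformly on $X\times X$. We call such a limit a \emph{limit pseudometric}. We will show that each one descends to $Y$ and satisfies (U) and (L), and that these two properties determine it.

\subsection{The upper bound}

\begin{lemma}\label{upper}
Let $d$ be a limit pseudometric, or let $d=d_M$. If $S\subset X$ has constant type, then $d(x,x')$ is at most the $g_S$-length of any smooth path in $S$ from $x$ to $x'$. Consequently $d$ descends to a continuous pseudometric on $Y$ satisfying \textup{(U)}.
\end{lemma}

\begin{proof}
Use charts in which $S$ is a linear subspace. We claim that for a straight segment $\alpha:[0,1]\to S$ in such a chart,
\begin{equation}\label{segment}
d(\alpha(0),\alpha(1))^2\le\int_0^1g_S(\dot\alpha)\,dt .
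\end{equation}
The first assertion follows from this by inscribing finer and finer polygons in the path.

Choose the coordinates $(t,w)\in\CC\times\CC^{m-1}$ so that $\alpha(t)=(t,0)$. Let $\eta\ge0$ be a smooth function on $\CC^m$ with small support and integral one. For each small $\zeta$, Cauchy--Schwarz gives
\[
d_s(\alpha(0)-\zeta,\alpha(1)-\zeta)^2\le\int_0^1(\omega_s)_{t\bar t}(\alpha(t)-\zeta)\,dt .
\]
Averaging against $\eta$ and passing to the limit, we get
\begin{equation}\label{average}
\int d(\alpha(0)-\zeta,\alpha(1)-\zeta)^2\,\eta(\zeta)\,d\zeta\le\int_0^1(T_{t\bar t}*\eta)(\alpha(t))\,dt .
\end{equation}
This also holds for $d=d_M$. Indeed, almost every translate of $\alpha$ misses $B$, and $T$ is a positive current that restricts on $M$ to the form of $g_\infty$.

Take $\eta=\eta_1(t)\eta_2(w)$. We have
\[
T_{t\bar t}*\eta=\theta_{t\bar t}*\eta+K_\infty*\big((\p_t\p_{\bar t}\eta_1)\,\eta_2\big).
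\]
No derivative falls on $\eta_2$, and $K_\infty$ is continuous. So we may first let $\eta_2$ tend to the Dirac mass. What remains involves only the restriction of $K_\infty$ to $\{w=0\}\subset S$, which is smooth. Now let $\eta_1$ tend to the Dirac mass. By \eqref{restriction} and the continuity of $d$, \eqref{average} becomes \eqref{segment}.

On a fibre of $q$ the data $(f,D)$ are constant. So the regular part of each irreducible component of the fibre has constant type, with $g_S=0$. By continuity $d$ vanishes on each component, and hence on the whole fibre, which is connected. Since $X$ is compact, $d$ descends continuously to $Y$. Property (U) follows by lifting paths through the local sections of $q$.
\end{proof}

\subsection{The lower bound}
We need functions on $X$ whose Lipschitz constants for $g_s$ are known. For a continuous function $a:\Sigma\to\CC$, put
\[
I_s^a(x)=\int_{\Sigma\times\{x\}}a\,\Omega_s,\qquad I^a_\infty(x)=\int_\Sigma a\,\mu_x .
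\]
For smooth $a$, let $\|da\|=\rho^{-1/2}(|a_z|+|a_{\bar z}|)$ be the pointwise operator norm of $da$.

\begin{lemma}\label{moments}
$I_s^a\to I_\infty^a$ uniformly on $X$. For smooth $a$,
\begin{equation}\label{transport}
|dI_s^a(v)|^2\le\Big(\int_\Sigma\|da\|^2\,\Omega_s\Big)\Big(\int_{\operatorname{supp}a}e(v)\,\omega\Big).
\end{equation}
\end{lemma}

\begin{proof}
On a fibre, $\Omega_s=\mu_x+\ddb(|\phi|^2-n-u)$. The function in parentheses is $O(s^{-1/2})$ in $L^1$, by \eqref{flux} and \eqref{integral}. This gives uniform convergence for smooth $a$. It extends to continuous $a$, because all the measures are positive and have mass $2\pi N$.

Since $\Omega_s$ is closed, $\p_t\Omega_{z\bar z}=\p_z\Omega_{t\bar z}$. Hence
\[
dI^a_s(v)=-\int_\Sigma\big(a_z\Omega_{t\bar z}+a_{\bar z}\Omega_{z\bar t}\big)\,i\,dz\wedge d\bar z .
\]
Now \eqref{transport} follows from Lemma \ref{basic}(2) and Cauchy--Schwarz.
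\end{proof}

\begin{lemma}\label{separate}
A limit pseudometric $d$ is a geodesic metric on $Y$ and induces the analytic topology.
\end{lemma}

\begin{proof}
We have $\p_t(\phi^*\phi)=\phi^*\nabla_t\phi$ and $\phi\phi^*\le1$. So the map $x\mapsto\phi^*\phi$, with values in the $L^2$ space of $k\times k$ matrices on $\Sigma$, is $2$-Lipschitz for $d_s$. It converges uniformly to $x\mapsto P_x$, by \eqref{flux} and the inequality $|\phi^*\phi-P|^2\le n-|\phi|^2$. Together with Lemma \ref{moments}, this gives
\begin{gather*}
\|P_x-P_{x'}\|_{L^2}\le2\,d(x,x'),\\
|I_\infty^a(x)-I_\infty^a(x')|\le\sqrt{2\pi N}\,\sup\|da\|\;d(x,x').
\end{gather*}
Thus $d(x,x')=0$ implies $f_x=f_{x'}$ and $\mu_x=\mu_{x'}$, and therefore $\pi(x)=\pi(x')$.

Suppose now that $q(x)\ne q(x')$. Since $\iota$ is finite, $q(x)$ has an open neighbourhood $U$ whose closure contains neither $q(x')$ nor any other point of $\iota^{-1}(\pi(x))$. Every path from $x$ to $x'$ meets the compact set $q^{-1}(\p U)$, on which $d(x,\cdot)$ is positive. Passing to the limit, we obtain
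\[
d(x,x')\ge\min_{q^{-1}(\p U)}d(x,\cdot)>0 .
\]
So $d$ is a continuous metric on the compact space $Y$, and it induces the topology. It has midpoints, being a uniform limit of length pseudometrics on a compact space. Hence it is geodesic.
\end{proof}

The next lemma excludes shortcuts along the bubbling locus. We measure the motion by the map $f$ away from the bubbles, and by the centre of energy near each bubble.

\begin{lemma}\label{lower}
Every limit pseudometric $d$ satisfies \textup{(L)}.
\end{lemma}

\begin{proof}
Let $y_0$ lie in a stratum $S$ and have divisor $\sum_jN_jp_j$. Fix $\epsilon\in(0,1)$. Take disjoint coordinate discs $U_j$ of radius $r$, with coordinate $z$ centred at $p_j$. Choose smooth functions $a_j$ supported in $U_j$ such that
\[
a_j=\rho(p_j)^{1/2}z\ \text{ near }p_j,\qquad|a_j|\le Cr,\qquad\|da_j\|\le C .
\]
Put $\Sigma'=\Sigma\setminus\bigcup U_j$. For $s\le\infty$ define
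\[
\Psi_s(x)=\Big(f_x|_{\Sigma'},\ \big((2\pi N_j)^{-1/2}I_s^{a_j}(x)\big)_j\Big).
\]
This map takes values in the orthogonal sum of the matrix-valued $L^2$ space of $\Sigma'$ and finitely many copies of $\CC$. We have $\Psi_s\to\Psi_\infty$ uniformly. The map $\Psi_\infty$ descends to $Y$ and is smooth on $S$.

For $v\in T_{y_0}S$,
\begin{gather*}
dI_\infty^{a_j}(v)=2\pi N_j\,da_j(dp_j(v))+O(r^3)|v|,\\
\int_{U_j}|df(v)|^2\omega=O(r^2)|v|^2 .
\end{gather*}
Also $\int\|da_j\|^2\mu_{y_0}=2\pi N_j+O(r^2)$. Since $da_j$ is an isometry at $p_j$ and $g_S$ is positive definite, we can fix $r$ so small that
\begin{equation}\label{choice}
|d\Psi_\infty(v)|^2\ge(1-\epsilon)g_S(v),\qquad\int_\Sigma\|da_j\|^2\mu_{y_0}<2\pi N_j(1+\epsilon).
\end{equation}

We claim that the fibre $q^{-1}(y_0)$ has an open neighbourhood $W$ such that, for $x\in W$ and all large $s$,
\begin{equation}\label{W}
\int_\Sigma\|da_j\|^2\,\Omega_s\le2\pi N_j(1+\epsilon),\qquad e^{-u}\le1+\epsilon\ \text{ on }\Sigma'.
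\end{equation}
The first inequality follows from \eqref{choice} and Lemma \ref{moments}, which also shows that $\mu_x$ is weakly continuous in $x$.

For the second, shrink $W$ so that $|\sigma|_{h_0}\ge c$ on a fixed neighbourhood of $\Sigma'$ for all $x\in W$. There $\mu_x\le C\omega$, so \eqref{KW} gives $\Delta(-u)\ge-C$. The mean value inequality on discs of small radius $\ell$, with \eqref{integral}, gives
\[
0\le-u\le C\ell^2+C\ell^{-2}s^{-1/2}\quad\text{on }\Sigma' .
\]
Taking $\ell=s^{-1/8}$ proves the claim.

The sets $\Sigma'$ and $U_j$ are disjoint. So \eqref{compare}, \eqref{transport} and \eqref{W} give
\[
|d\Psi_s(v)|^2\le(1+\epsilon)\,g_s(v)\qquad\text{for all }v\in TW .
\]
Fix $x_0\in q^{-1}(y_0)$. By Lemma \ref{separate}, $X\setminus W$ is at positive $d$-distance from $x_0$. If $d(x,x_0)$ is smaller than this distance, then almost minimizing $g_s$-paths from $x_0$ to $x$ stay in $W$ for large $s$ in the subsequence. Therefore, for $y$ near $y_0$,
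\[
|\Psi_\infty(y)-\Psi_\infty(y_0)|\le(1+\epsilon)^{1/2}\,d(y,y_0).
\]
By \eqref{choice}, the lower limit in (L) is at least $\big((1-\epsilon)/(1+\epsilon)\big)^{1/2}$. Let $\epsilon\to0$.
\end{proof}

\subsection{Identification of the limit}
Properties (U) and (L) concern one stratum at a time, whereas a geodesic might change strata infinitely often. The following lemma deals with this.

\begin{lemma}\label{unique}
Let $d$ be a continuous geodesic metric on $Y$ satisfying \textup{(L)}, and let $d'$ be a continuous pseudometric satisfying \textup{(U)}. Then $d'\le d$.
\end{lemma}

\begin{proof}
We prove the following statement by descending induction on $j$: a curve $\alpha:[t_0,t_1]\to Y\setminus Y_j$ that is $1$-Lipschitz for $d$ is $1$-Lipschitz for $d'$. For $j=m$ there is nothing to prove. For $j=-1$, applied to geodesics, it gives the lemma.

Assume the statement for $j$, and let $\alpha$ take values in $Y\setminus Y_{j-1}$. Consider the continuous function $w(t)=d'(\alpha(t_0),\alpha(t))$, and fix $t<t_1$. There are two cases.

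Suppose that $\alpha$ avoids $Y_j$ on some interval $(t,t')$. By induction and continuity, $w$ is $1$-Lipschitz on $[t,t']$.

Otherwise there are $\tau_i\downarrow t$ with $\alpha(\tau_i)\in Y_j$. Since $Y_j$ is closed, $\alpha(t)$ and all $\alpha(\tau_i)$ lie in the stratum $Y_j\setminus Y_{j-1}$. By (U) and (L),
\[
d'(\alpha(\tau_i),\alpha(t))\le(1+o(1))\,d(\alpha(\tau_i),\alpha(t))\le(1+o(1))(\tau_i-t).
\]

In both cases the lower right Dini derivative of $w$ at $t$ is at most $1$. This holds at every $t<t_1$ and $w$ is continuous, so $w(t_1)\le t_1-t_0$. The same argument applies to every subinterval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GH}]
By Lemmas \ref{upper}, \ref{separate} and \ref{lower}, every limit pseudometric is a continuous geodesic metric on $Y$ satisfying (U) and (L). By Lemma \ref{unique}, it is the largest continuous pseudometric satisfying (U). So there is only one limit $d_\infty$, and the whole family $d_s$ converges to it.

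Suppose that $Z$ meets $\Hol$. Lemma \ref{upper} gives $d_M\le d_\infty$. By Lemma \ref{interior}, the $g_s$-length of a path in $M$ converges to its $g_\infty$-length, so $d_\infty\le d_M$. Finally, $q(M)$ is dense in $Y$.
\end{proof}

Uniform convergence of the distances implies Gromov--Hausdorff convergence. If $Z$ meets $\Hol$, then $\pi$ is injective on $M$, hence birational from $Z$ to $\pi(Z)$. So $Y$ is the normalization of $\pi(Z)$. This proves the first assertion and part (1) of the Main Theorem.

\section{Volumes and Spectra in the Presence of Bubbling}

In this section $Z$ meets $\Hol$, and $\omega_\infty$ is the K\"ahler form of $g_\infty$ on $M$. For $j\ge1$ put
\[
\psi_j=\log(b+e^{-j}).
\]
Then $-j\le\psi_j\le0$ and $\ddb\psi_j\ge-C\omega_X$. Hence $\ddb\psi_j$ is a difference of two closed semipositive forms in a fixed cohomology class.

The next lemma is a uniform version, in our setting, of the exponential estimates for H\"older potentials in \cite{DNS}. It follows directly from Proposition \ref{potential}.

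\begin{lemma}\label{tail}
We have $\int_{\{b\le e^{-j}\}}\omega_s^m\le Ce^{-cj}$. The densities $\omega_s^m/\omega_X^m$ are bounded in $L^{1+\epsilon}(X)$ for some $\epsilon>0$.
\end{lemma}

\begin{proof}
The function $\chi=\psi_j-\psi_{j+1}$ satisfies $0\le\chi\le\min(1,e^{-j}/b)$, and $\chi\ge\frac13$ on $\{b\le e^{-j}\}$. A small negative power of $b$ is integrable, so $\int_X\chi\,\omega_X^m\le Ce^{-c_1j}$ for some $c_1>0$. By Proposition \ref{potential}, for any $s'\ge s_0$,
\begin{equation}\label{t1}
\int_X\chi\,\omega_{s'}^m\le Cs'^{\,mA}e^{-c_1j}.
\end{equation}

For $s\ge s'$ let $R=\sum_{i=0}^{m-1}\omega_s^i\wedge\omega_{s'}^{m-1-i}$. This form is closed and positive, and its cohomology class is bounded. Thus
\begin{equation}\label{t2}
\begin{split}
\int_X\chi\,(\omega_s^m-\omega_{s'}^m)
&=\Big(\frac1{s'}-\frac1s\Big)\int_X\chi\,\theta'\wedge R+\int_X(K_s-K_{s'})\,\ddb\chi\wedge R\\
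&\le Cs'^{-1/2}.
\end{split}
\end{equation}
Take $s'=s_0\exp(c_1j/(2mA))$. If $s\le s'$, apply \eqref{t1} with $s$ in place of $s'$. If $s>s'$, add \eqref{t1} and \eqref{t2}. This proves the first claim.

It follows that $\int_X b^{-c_2}\omega_s^m\le C$ for some $c_2>0$. By Lemma \ref{interior} the density is at most $Cb^{-mL}$, and the second claim follows.
\end{proof}

Lemmas \ref{interior} and \ref{tail} show that $\omega_s^m\to\omega_\infty^m$ in $L^1(M)$. This proves part (2) of the Main Theorem.

For part (3) we use the following uniform Sobolev inequality, which requires no curvature bound.

\begin{theorem}[Guo--Phong--Song--Sturm \cite{GPSS}]\label{sobolev}
Let $(X,\omega_X)$ be a compact K\"ahler manifold of dimension $m$. Fix $p>m$, $C_0>0$, and a continuous function $J_0\ge0$ whose zero set has Hausdorff dimension less than $2m-1$. Then there are $\kappa>1$ and $C$ with the following property. Let $\eta$ be a K\"ahler form, and put $V=\int_X\eta^m$ and $J=\eta^m/(V\omega_X^m)$. If
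\[
\int_X\eta\wedge\omega_X^{m-1}\le C_0,\qquad\int_XJ\,|\log J|^p\,\omega_X^m\le C_0,\qquad J\ge J_0,
\]
then every $w\in W^{1,2}(X)$, with $\eta^m$-mean $\bar w$, satisfies
\[
\Big(\frac1V\int_X|w-\bar w|^{2\kappa}\eta^m\Big)^{1/\kappa}\le\frac CV\int_X|dw|_\eta^2\,\eta^m .
\]
\end{theorem}

For $s_0\le s\le\infty$, let $\lambda_l(s)$ be the $l$-th min-max value of the Rayleigh quotient of $g_s$ on $C_c^\infty(M)$. If $Z$ is smooth and $s<\infty$, these are the eigenvalues of the closed manifold $(Z,g_s)$, because proper analytic subsets have zero capacity.

\begin{proof}[Proof of part (3) of the Main Theorem]
\emph{Step 1: no concentration near $B$.}
The classes $[\omega_s]$ are bounded, and by Lemma \ref{interior} the volumes are bounded below. The same lemma bounds the densities below on compact subsets of $M$, uniformly in $s$. So they are bounded below by a fixed continuous function whose zero set is $B$. Lemma \ref{tail} bounds the integral of $J|\log J|^p$.

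We can therefore apply Theorem \ref{sobolev} to $\omega_s+\epsilon\omega_X$ for small $\epsilon>0$, with constants independent of $s$, and let $\epsilon\to0$. (For $m=1$, the resulting inequality also follows directly from Lemma \ref{tail} and the conformal invariance of the Dirichlet integral.) With H\"older's inequality and Lemma \ref{tail}, we obtain
\begin{equation}\label{noconc}
\int_{\{b\le e^{-j}\}}w^2\,\omega_s^m\le Ce^{-cj}\int_M\big(|dw|_{g_s}^2+w^2\big)\,\omega_s^m,\qquad w\in C_c^\infty(M).
\end{equation}
By Lemma \ref{interior} this persists for $s=\infty$. Together with Rellich's theorem on compact subsets of $M$, it shows that the closure of $C_c^\infty(M)$ in $W^{1,2}(M,g_s)$ embeds compactly in $L^2$. So the spectrum is discrete for all $s\le\infty$.

\emph{Step 2: $C_c^\infty(M)$ is dense in $W^{1,2}(M,g_\infty)$.}
For finite $s$,
\[
\int_Xi\p\psi_j\wedge\bar\p\psi_j\wedge\omega_s^{m-1}=-\int_X\psi_j\,\ddb\psi_j\wedge\omega_s^{m-1}\le Cj .
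\]
By Fatou's lemma, the $g_\infty$-Dirichlet integral of $\psi_j$ is at most $Cj$. Let $\vartheta:\mathbb R\to[0,1]$ be smooth, equal to $0$ below $-\frac23$ and to $1$ above $-\frac13$. The functions $\vartheta(\psi_j/j)$ have compact support in $M$, tend to $1$ pointwise, and have Dirichlet integrals $O(1/j)$. Multiplying by them approximates any bounded $W^{1,2}$ function by compactly supported ones. Truncation and smoothing complete the step.

\emph{Step 3: convergence.}
Local uniform convergence of the metrics gives $\limsup\lambda_l(s)\le\lambda_l(\infty)$.

Conversely, suppose that $\lambda_l(s)\to\lambda$ along a sequence. For each $s$ in it, choose $l$ orthonormal functions in $C_c^\infty(M)$ on whose span the Rayleigh quotient is at most $\lambda+o(1)$. Along a subsequence they converge weakly in $W^{1,2}_{\mathrm{loc}}(M)$ and strongly in $L^2_{\mathrm{loc}}(M)$. By \eqref{noconc}, the limits are orthonormal in $L^2(M,g_\infty)$. By lower semicontinuity, the Rayleigh quotient is at most $\lambda$ on their span. By Step 2, $\lambda_l(\infty)\le\lambda$.
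\end{proof}

\begin{proof}[Proof of Corollary \ref{targets}]
Take $n=1$, and let $Z$ be the closure of $H$ in $Q=\mathcal P$. Then $M=H_\reg$, and the Main Theorem gives the result when $V$ carries the Fubini--Study metric. Any other Hermitian metric on $V$ gives a uniformly equivalent metric on $H_\reg$. This changes neither the topology of the completion nor the compactness of the embedding into $L^2$.
\end{proof}

\section{Remarks on Examples and Possible Generalizations}

Let $\Sigma=\CP^1$ and $n<k$. Then $Q$ is smooth and connected \cite{St}, and $\pi(Q)$ is the quantum Grassmannian, which is normal \cite{SoS}. So the closed K\"ahler manifolds $(Q,g_s)$ converge to $\pi(Q)$. For $n\ge2$ the map $\pi$ is a nontrivial contraction. Over a quasimap whose divisor is a single simple point, its fibre is $\CP^{n-1}$. This is the space of internal orientations of a nonabelian vortex, and its diameter in $(Q,g_s)$ tends to zero.

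If $k=n$, there are no holomorphic maps of degree $N$, but Theorem \ref{GH} still applies. Here $Q$ is smooth and connected, $\mathcal P=\mathrm{Sym}^N\Sigma$, and the general fibre of $\pi$ is $(\CP^{n-1})^N$. Hence $Y=\mathrm{Sym}^N\Sigma$. The quotient distance of $\Sigma^N$ by permutations, multiplied by $\sqrt{2\pi}$, is geodesic and satisfies (U) and (L). By Lemma \ref{unique} it equals $d_\infty$. Thus the moduli space, of complex dimension $nN$, converges to a Riemannian orbifold of complex dimension $N$.

Two questions are not answered here. The potentials converge at the rate $s^{-1/2}$, but Section 4 uses compactness and gives no rate for the distances. It is also natural to expect the Main Theorem for other gauge groups and representations with compact symplectic quotient. Lemma \ref{basic} has a direct analogue there. The bound $\phi\phi^*\le1$ and the scalar inequality \eqref{KW} use the fundamental representation of $U(n)$, and would need a substitute.

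\end{document}
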